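\documentclass{article}
\usepackage{amsthm,mathtools,amssymb,geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Additivity of beta-Wishart particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum of two independent Wishart processes is a Wishart process. We prove a version of this property for beta-Wishart particle systems of any size and any $\beta>0$, including the regime of multiple collisions. Two independent such systems can be realized as the spectra of two nonnegative matrix processes whose sum has a beta-Wishart spectrum, with the dimension parameters added. In particular, the three systems satisfy all of Horn's inequalities at all times. We also construct, for every $\beta>0$, two matrix processes all of whose linear combinations have Dyson Brownian motions as spectra. The analogous statement for three matrices is false when $\beta<1$. The proofs use a diffusion on hyperbolic plane curves and the Helton--Vinnikov theorem.
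\end{abstract}

\section{Introduction}

Let $N$ be an $m\times n$ real matrix with independent Ornstein--Uhlenbeck entries, $dN_t=dW_t-\gamma N_tdt$. Bru \cite{Bru} studied the Wishart process $N^\top N$. For $m\ge n$, its eigenvalues solve
\begin{equation}\label{eds}
d\lambda^i_t=2\sqrt{\lambda^i_t}\,dB^i_t+\Big(\alpha-2\gamma\lambda^i_t+\beta\sum_{j\ne i}\frac{\lambda^i_t+\lambda^j_t}{\lambda^i_t-\lambda^j_t}\Big)dt,\qquad 0\le\lambda^1_t\le\dots\le\lambda^n_t,
\end{equation}
with $\beta=1$ and $\alpha=m$. Complex and quaternionic entries lead to $\beta=2$ and $\beta=4$.

Jourdain and Kahn \cite{JK} considered \eqref{eds} for $\beta>0$ and $\alpha>(n-1)\beta$. They constructed a strong solution up to the first multiple collision in zero. Ma{\l}ecki \cite[Proposition 18]{Mal} continued it past that time, and Lenczewska, Ma{\l}ecki and So{\l}tysiak \cite{LMS} treated signed particles. Well-posedness is therefore settled. This paper asks whether the solutions keep the algebraic structure of the matrix model.

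The basic structure is additivity. Stacking two independent matrices $N$ adds the matrices $N^\top N$ and the parameters $\alpha$ \cite{Bru}. For $n=1$ this is the additivity of squared Bessel processes, due to Shiga and Watanabe \cite{SW}. For $n\ge2$, the spectrum of a sum depends on the relative position of the eigenvectors, and \eqref{eds} contains no eigenvectors. For general $\beta$ it is not even clear that three solutions with parameters $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ can be coupled so as to satisfy Weyl's inequalities, with the first two independent. The same question arises for the linear structure behind Dyson Brownian motion with speed $s>0$,
\begin{equation}\label{dyson}
d\mu^i_t=s\,dB^i_t+\frac{\beta s^2}{2}\sum_{j\ne i}\frac{dt}{\mu^i_t-\mu^j_t},\qquad \mu^1_t\le\dots\le\mu^n_t .
\end{equation}
Theorems \ref{main} and \ref{linear} answer both questions positively for every $\beta>0$.

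The idea is to let the polynomial $\det(xI-w_1A^1-w_2A^2)$ evolve, instead of the matrices $A^1,A^2$. In these coordinates, changing $\beta$ only adds a linear drift. By the Helton--Vinnikov theorem, the polynomial comes from a pair of real symmetric matrices as long as it has only real roots in $x$ for every $w$. Such a pair supplies the next increment of noise.

The difficulty is that the added drift can point out of the set of real-rooted polynomials, which is always the case at a collision when $\beta<1$. Moreover, collisions must be controlled for a continuum of directions $w$. We switch the added drift off near the boundary and show that the time spent there is negligible. This rests on integrability of the inverse gaps between roots to a power strictly larger than one, which holds for every $\beta>0$.

The results are stated in Section 2. Section 3 defines the polynomial processes and establishes their properties. The two theorems are proved in Section 4 and the remaining statements in Section 5. Section 6 lists the classical results that we use.

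\paragraph{Link with beta-addition.}
For general $\beta$, the sum of two deterministic spectra is defined by multiplying multivariate Bessel functions \cite{GM,BCG}. The result is a distribution, and it is conjectured to be a probability measure. This conjecture is related to those of Stanley \cite{Sta} and R\"osler \cite{Ros}. \emph{We do not prove it.} In particular, we do not identify the conditional law of the third spectrum given the first two. The conjecture, together with support in Horn's polytope, would produce couplings of the present kind at a fixed time. We construct them unconditionally, and for whole trajectories.

\paragraph{Link with matrix models for general $\beta$.}
Allez and Guionnet \cite{AG} obtained \eqref{dyson} for $\beta\le2$ by alternating two kinds of matrix noise. Huang, Inauen and Menon \cite{HIM} reached every $\beta$ using the mean curvature of isospectral orbits, and Mundo \cite{Mun} gave a geometric construction for radial Dunkl processes. Tridiagonal models were studied by Holcomb and Paquette \cite{HP}. Each of these models prescribes the spectrum of one matrix. To our knowledge, none prescribes the spectra of two matrices and of their sum. The alternation of steps used below, and the idea that a drift can change $\beta$, have their precedents in \cite{AG} and \cite{HIM}.

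\paragraph{Link with other works.}
The removal of the singularities of \eqref{eds} by passing to elementary symmetric polynomials is due to Graczyk and Ma{\l}ecki \cite{GMa}. Our equation extends theirs to polynomials in three variables. The relation between the repulsion in \eqref{dyson} and finite free convolution is discussed in \cite{GM,NTW}. The sign argument for Proposition \ref{three} is the one used for Wishart processes in \cite{GMM}.

\section{Main results}

Throughout, $n\ge2$ and all matrices are real symmetric of size $n$, unless stated otherwise. We write $\lambda(A)$ for the eigenvalues of $A$ in increasing order.

\begin{definition}
A \textbf{solution} of \eqref{eds} or \eqref{dyson} is a continuous adapted process that satisfies the equation for some Brownian motion of the filtration, has distinct coordinates at almost every time, and has locally integrable interaction terms. A \textbf{matrix pencil process} is a progressively measurable pair $(A^1_t,A^2_t)_{t\ge0}$ such that the coefficients of $\det(xI-w_1A^1_t-w_2A^2_t)$ are continuous in $t$.
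\end{definition}

The spectrum of every linear combination of $A^1_t$ and $A^2_t$ is then continuous in $t$. We claim neither continuity of the entries nor uniqueness of the law of the pair.

\begin{theorem}[Additivity]\label{main}
Let $\beta>0$, $\gamma\in\R$ and $\alpha_1,\alpha_2>(n-1)\beta$. Let $A^1_0,A^2_0$ be nonnegative definite. There is a matrix pencil process of nonnegative definite matrices, started from $(A^1_0,A^2_0)$, such that:
\begin{enumerate}
\item[(i)] $\lambda(A^1)$ and $\lambda(A^2)$ are independent solutions of \eqref{eds}, with $\alpha=\alpha_1$ and $\alpha=\alpha_2$ respectively;
\item[(ii)] $\lambda(A^1+A^2)$ is a solution of \eqref{eds} with $\alpha=\alpha_1+\alpha_2$, in the same filtration.
\end{enumerate}
\end{theorem}

The initial matrices may be singular and need not commute. The parameter range includes the case $0<\alpha_k-(n-1)\beta<1-\beta$, where multiple collisions in zero occur \cite{JK}.

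\begin{theorem}[Linearity]\label{linear}
Let $\beta>0$, $\sigma_1>0$ and $\sigma_2\ge0$, and put $s_w^2=\sigma_1^2w_1^2+\sigma_2^2w_2^2$. From any $(A^1_0,A^2_0)$ there is a matrix pencil process such that:
\begin{enumerate}
\item[(i)] for every $w\in\R^2$ with $s_w>0$, the process $\lambda(w_1A^1+w_2A^2)$ solves \eqref{dyson} with $s=s_w$;
\item[(ii)] if two such vectors satisfy $\sigma_1^2w_1w_1'+\sigma_2^2w_2w_2'=0$, the corresponding Brownian motions have zero covariation, and the two solutions are independent;
\item[(iii)] if $\sigma_2=0$, then $A^2_t=A^2_0$ for all $t$.
\end{enumerate}
\end{theorem}

Call $(x,y,z)$ a \emph{Horn triple} if it equals $(\lambda(A),\lambda(A'),\lambda(A+A'))$ for some matrices $A,A'$. Such triples are characterized by the trace identity and Horn's inequalities. This theorem of Klyachko and Knutson--Tao is surveyed in \cite{Ful}, together with its real symmetric form.

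\begin{corollary}\label{horn}
Take parameters as in Theorem \ref{main} and a Horn triple $(x,y,z)$ with nonnegative entries. The solutions $X,Y,Z$ of \eqref{eds} started from $x,y,z$, with parameters $\alpha_1,\alpha_2,\alpha_1+\alpha_2$, can be coupled so that $X$ and $Y$ are independent and $(X_t,Y_t,Z_t)$ is a Horn triple for all $t$. In particular, at all times,
\[
Z^{i+j-1}_t\ge X^i_t+Y^j_t\quad(i+j\le n+1),\qquad Z^{i+j-n}_t\le X^i_t+Y^j_t\quad(i+j\ge n+1),
\]
\[
\prod_i(Z^i_t)^{1/n}\ge\prod_i(X^i_t)^{1/n}+\prod_i(Y^i_t)^{1/n}.
\]
\end{corollary}

\begin{corollary}\label{static}
For every $\beta>0$ and every matrix $A$, there is a random matrix $G$ with the following property. For all $r\in\R$, the spectrum of $G+rA$ has the law at time $1$ of the solution of \eqref{dyson} with $s=1$ started from $\lambda(rA)$. In particular, $\lambda(G)$ is the Gaussian $\beta$-ensemble.
\end{corollary}

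Two is the largest number of matrices for which Theorem \ref{linear} holds for all $\beta>0$ and all sizes. The obstruction remains if one asks only for a real-rooted polynomial, without matrices.

\begin{proposition}\label{three}
Let $0<\beta<1$. There is no continuous adapted process $f_t(x,w)$ of real quadratic forms on $\R\times\R^3$, monic in $x$ and with $f_0=x^2$, such that:
\begin{enumerate}
\item[(i)] for every $w\ne0$, the roots of $f_t(\cdot,w)$ solve \eqref{dyson} with $n=2$ and $s=|w|$;
\item[(ii)] the Brownian motions attached to orthogonal vectors have zero covariation.
\end{enumerate}
\end{proposition}

\section{Properties of the polynomial processes}

Let $\cP$ be the affine space of real forms $f(x,w_1,w_2)$ of degree $n$ with $f(1,0,0)=1$, and write $f_w=f(\cdot,w)$. Let $\cH\subset\cP$ be the closed set of forms such that $f_w$ has only real roots for every $w\in\R^2$. These roots are denoted by $\lambda_1(f,w)\le\dots\le\lambda_n(f,w)$. Put
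\[
\Phi(A^1,A^2)=\det(xI-w_1A^1-w_2A^2).
\]
By Theorem \ref{HV}, $\Phi$ maps the pairs of matrices onto $\cH$. If $f=\Phi(A^1,A^2)$, then
\[
N(f):=1+\tr (A^1)^2+\tr (A^2)^2
\]
is a polynomial in the coefficients of $f$. So $\Phi$ is proper. Taking the lexicographically smallest point of each fibre gives a Borel right inverse $\Psi$. The coefficients of $f\in\cH$ are bounded by $CN(f)^{n/2}$, and Weyl's inequality gives
\begin{equation}\label{lip}
|\lambda_i(f,w)-\lambda_i(f,w')|\le\sqrt{N(f)}\,|w-w'|.
\end{equation}

We treat the two theorems together, with the following conventions for the state space $\cE$, two matrices $H^1,H^2$ and a form $\eta$. Here $e_1,e_2$ is the standard basis of $\R^2$.
\begin{itemize}
\item \textbf{Case (W).} $\cE$ is the set of $f\in\cH$ for which $f_{e_1}$ and $f_{e_2}$ have nonnegative roots. We set $H^k=A^k$ and $\eta=-(w_1^2\partial_{w_1}+w_2^2\partial_{w_2})f$. The only pair called \emph{orthogonal} is $(e_1,e_2)$.
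\item \textbf{Case (D).} $\cE=\cH$ and $\alpha_1=\alpha_2=\gamma=0$. We set $H^k=\sigma_k^2I/4$ and $\eta=s_w^2\,\partial_xf/4$. A pair $(w,w')$ is \emph{orthogonal} if $\sigma_1^2w_1w'_1+\sigma_2^2w_2w_2'=0$.
\end{itemize}
Let $f=\Phi(A^1,A^2)\in\cE$, $M=w_1A^1+w_2A^2$ and $H=w_1^2H^1+w_2^2H^2$. Jacobi's formula gives, in both cases,
\begin{equation}\label{eta}
\eta_w(x)=\tr\big(H\adj(xI-M)\big)=\sum_ih_i\prod_{j\ne i}(x-\lambda_j),\qquad h_i=\xi_i^\top H\xi_i\ge0,
\end{equation}
where $\lambda_j=\lambda_j(f,w)$ and $(\xi_i)$ is an orthonormal eigenbasis of $M$. We use $\Psi$ and a Borel choice of eigenbasis to regard $h_i$ as a function of $(f,w)$. Note that $\eta$ is a linear function of $f$ and does not depend on these choices. Define
\begin{align}
\Gamma_w(f)(x,y)&=4\,\frac{f_w(x)\eta_w(y)-\eta_w(x)f_w(y)}{x-y}=4\sum_ih_i\prod_{j\ne i}(x-\lambda_j)(y-\lambda_j),\label{Gamma}\\
b(f)&=-\beta\,\partial_x\eta-(\alpha_1w_1+\alpha_2w_2)\,\partial_xf+2\gamma\,(x\partial_xf-nf).\label{drift}
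\end{align}
The form $b(f)$ has degree $n$ and no $x^n$ term, so $b$ is a vector field on $\cP$.

Let $b^\circ$ be the field \eqref{drift} with $(\beta,\alpha_1,\alpha_2)$ replaced by $(1,n,n)$ in case (W) and by $(1,0,0)$ in case (D). For a continuous $\chi:\cP\to[0,1]$, put $b_\chi=b^\circ+\chi\,(b-b^\circ)$. This field has the form \eqref{drift}, with parameters $\beta_\chi,\alpha_{1,\chi},\alpha_{2,\chi}$ that depend on $f$. They satisfy
\begin{equation}\label{param}
\beta_-:=\beta\wedge1\le\beta_\chi\le\beta\vee1=:\beta_+,
\end{equation}
and, in case (W),
\begin{equation}\label{paramW}
\alpha_{k,\chi}-(n-1)\beta_\chi\ge d:=1\wedge\min_{l=1,2}\big(\alpha_l-(n-1)\beta\big)>0 .
\end{equation}

\begin{definition}
A \textbf{$\chi$-process} is a continuous adapted $\cE$-valued process $(f_t)$, with $f_0$ deterministic, such that $m_t=f_t-f_0-\int_0^tb_\chi(f_r)dr$ is a local martingale and, for all $x,y,w$,
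\begin{align}
d\langle m(x,w),m(y,w)\rangle_t&=\Gamma_w(f_t)(x,y)\,dt,\label{br1}\\
d\langle m(x,w),m(y,w')\rangle_t&=0\qquad\text{whenever $(w,w')$ is orthogonal}.\label{br2}
\end{align}
\end{definition}

The other brackets are left free. All the prescribed quantities are continuous functions of $f$, so these conditions pass to weak limits under uniform moment bounds. Our goal is a $\chi$-process for $\chi\equiv1$. Real matrices provide one for $\chi\equiv0$.

\begin{lemma}\label{ref}
Let $W^1,W^2$ be independent $n\times n$ matrices of standard Brownian motions. In case (W), let $A^k=(N^k)^\top N^k$, where $dN^k=dW^k-\gamma N^kdt$ and $N^k_0=(A^k_0)^{1/2}$. In case (D), let $A^k=A^k_0+\sigma_k(W^k+(W^k)^\top)/2$. Then $\Phi(A^1,A^2)$ is a $\chi$-process for $\chi\equiv0$.
\end{lemma}

\begin{proof}
With $M$ and $H$ as above, for symmetric $P,Q$ we have
\begin{equation}\label{cov}
d\langle\tr PM,\tr QM\rangle=4\tr(PHQ)\,dt .
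\end{equation}
The martingale part of $\det(xI-M)$ is the integral of $-\adj(xI-M)$ against that of $M$. This gives \eqref{br1}. Formula \eqref{br2} holds because the martingale parts of the two matrices $M$ are orthogonal.

Put $R=(xI-M)^{-1}$. By \eqref{cov}, the second order term in It\^o's formula is
\begin{equation}\label{itodet}
\tfrac12f_w\big[(\tr R\,dM)^2-\tr(R\,dM\,R\,dM)\big]=f_w\big[\tr(HR^2)-\tr(HR)\tr R\big]dt=-\partial_x\eta_w\,dt .
\end{equation}
This is an identity between polynomials in $x$, so it also holds on the spectrum. In case (W), the drift $n(w_1+w_2)I-2\gamma M$ of $M$ gives the other terms of $b^\circ$.
\end{proof}

The next lemma gives It\^o's formula for the roots in a fixed direction $w$. It is valid through collisions.

\begin{lemma}\label{ito}
Let $(f_t)$ be a $\chi$-process, $w\in\R^2$, and $F$ a smooth symmetric function on $\R^n$. Then $F(\lambda(f_t,w))$ is a continuous semimartingale with drift
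\begin{equation}\label{gen}
LF=\sum_i2h_i\,\partial_i^2F+\sum_i(a-2\gamma\lambda_i)\,\partial_iF+\beta_\chi\sum_{i<j}(h_i+h_j)\frac{\partial_iF-\partial_jF}{\lambda_i-\lambda_j},
\end{equation}
where $a=\alpha_{1,\chi}w_1+\alpha_{2,\chi}w_2$ and the quotients are extended by continuity. Its martingale part is a stochastic integral against $m(\cdot,w)$. The bracket of the martingale parts for $F$ and $G$ has density $4\sum_ih_i\,\partial_iF\,\partial_iG$.
\end{lemma}

\begin{proof}
By Theorem \ref{Gl}, $F$ is a smooth function of the coefficients of $p=\prod_i(x-\lambda_i)$. So It\^o's formula applies, and it remains to identify its terms.

Regard $\lambda$ and $h$ as free variables, and define $\eta_w$ by the last expression in \eqref{eta}. Since $p$ is affine in each $\lambda_i$, the operator \eqref{gen} satisfies
\[
Lp=-a\,p'+2\gamma(xp'-np)-\beta_\chi\sum_{i<j}\frac{(h_i+h_j)\,p}{(x-\lambda_i)(x-\lambda_j)} .
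\]
The last sum equals $\partial_x\eta_w$. Hence $Lp$ is the restriction of $b_\chi$ to the direction $w$. Also, $4\sum_ih_i\,\partial_ip(x)\,\partial_ip(y)$ is \eqref{Gamma}. Where the $\lambda_i$ are distinct, the coefficients of $p$ are local coordinates, and the claimed formulas follow from the chain rule. Both sides are continuous in $(\lambda,h)$, so the formulas hold everywhere.
\end{proof}

Fix $T>0$. In the rest of this section, the constants may depend on $T$, $n$, $f_0$ and the parameters, but \emph{not on $\chi$}.

Apply Lemma \ref{ito} to $F=\sum_i\lambda_i^2$ in the directions $e_1$ and $e_2$, where $h_i\le CN^{1/2}$. The drift of $N(f_t)$ is then bounded by $CN$, and its bracket density by $CN^2$. The Burkholder--Davis--Gundy and Gr\"onwall inequalities, after localization, give
\begin{equation}\label{mom}
\E\sup_{t\le T}N(f_t)^q\le C_q\qquad\text{for all }q\ge1 .
\end{equation}

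We now fix the exponent
\[
\rho=\frac{\beta_-}{n}\quad\text{in case (D)},\qquad \rho=\frac{\beta_-}{n}\wedge\frac{d}{4(1+(n-1)\beta_+)}\quad\text{in case (W)} .
\]
The following estimate is the main step. The weights $h_i$ are arbitrary nonnegative numbers in its proof. This matters because, in case (W), the roots in a general direction do not satisfy a closed equation.

\begin{lemma}\label{gap}
For every $\chi$-process and every $w$, with $C$ locally bounded in $w$ and with $0\cdot\infty=0$,
\[
\E\int_0^T\sum_{i<j}(h_i+h_j)\,|\lambda_i-\lambda_j|^{-1-\rho}\,dt\le C .
\]
\end{lemma}

\begin{proof}
For $0<\theta\le1$, let
\[
\varphi(x)=\frac{(x^2+\theta^2)^{(1-\rho)/2}}{1-\rho},\qquad\psi(x)=(x^2+\theta^2)^{-(1+\rho)/2}.
\]
Then $\varphi'(x)=x\psi(x)$ and $\varphi''\ge-\rho\psi$. The function $\psi$ decreases with $|x|$, while $x\varphi'(x)$ increases with $|x|$.

We apply Lemma \ref{ito} to $U=\sum_{i<j}\varphi(\lambda_i-\lambda_j)$ and write $\psi_{ij}=\psi(\lambda_i-\lambda_j)$. By continuity, it is enough to bound $LU$ for distinct $\lambda_i$. The coefficient of $h_i$ in $LU$ is
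\[
c_i=\sum_{j\ne i}\big(2\varphi''(\lambda_i-\lambda_j)+2\beta_\chi\psi_{ij}\big)+\beta_\chi\sum_{\{j,l\}\not\ni i}\big(D^l_{ij}+D^j_{il}\big),
\qquad D^l_{ij}=\frac{\varphi'(\lambda_i-\lambda_l)-\varphi'(\lambda_j-\lambda_l)}{\lambda_i-\lambda_j}.
\]

Suppose first that $\lambda_j$ and $\lambda_l$ lie on the same side of $\lambda_i$, at distances $x<z$ from it, and put $y=z-x$. Then
\[
D^l_{ij}+D^j_{il}=\frac{\varphi'(z)-\varphi'(y)}{x}+\frac{\varphi'(x)+\varphi'(y)}{z}=\frac{z\varphi'(z)-y\varphi'(y)+x\varphi'(x)}{xz}\ge0 .
\]
Suppose next that they lie on opposite sides. Then $D^l_{ij}$ is an average of $\varphi''$ over points of modulus at least $|\lambda_i-\lambda_l|$. Hence $D^l_{ij}\ge-\rho\psi_{il}$, and likewise $D^j_{il}\ge-\rho\psi_{ij}$.

Each index $j$ belongs to $n-2$ pairs $\{j,l\}$. Using \eqref{param} and $\rho\le\beta_-/n$, we obtain
\[
c_i\ge\big(2\beta_\chi-2\rho-(n-2)\beta_\chi\rho\big)\sum_{j\ne i}\psi_{ij}\ge\beta_-\sum_{j\ne i}\psi_{ij}.
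\]
Moreover, $\sum_i\partial_iU=0$ and $0\le\sum_i\lambda_i\partial_iU\le\sum_{i<j}|\lambda_i-\lambda_j|^{1-\rho}$. Therefore
\[
LU\ge\beta_-\sum_{i<j}(h_i+h_j)\psi_{ij}-CN,\qquad 0\le U\le CN,
\]
uniformly in $\theta$. Localize, take expectations and use \eqref{mom}. The lemma follows by monotone convergence as $\theta\downarrow0$.
\end{proof}

\begin{lemma}\label{edge}
In case (W), every $\chi$-process satisfies $\E\int_0^T\lambda_1(f_t,e_k)^{-\rho}dt\le C$ for $k=1,2$.
\end{lemma}

\begin{proof}
In the direction $e_k$ we have $h_i=\lambda_i$. Take $F=\sum_i\phi(\lambda_i)$, where $\phi$ is smooth and $\phi(x)=(x+\theta)^{1-\rho}/(1-\rho)$ for $x\ge0$. On $\R_+$, the function $\phi'$ is positive, decreasing and convex, and $x|\phi''(x)|\le\rho\phi'(x)$. So, for $\lambda_i<\lambda_j$,
\[
(\lambda_i+\lambda_j)\frac{\phi'(\lambda_i)-\phi'(\lambda_j)}{\lambda_j-\lambda_i}\le\phi'(\lambda_i)+2\lambda_i|\phi''(\lambda_i)|\le(1+2\rho)\phi'(\lambda_i).
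\]
With \eqref{paramW} and the choice of $\rho$, this gives
\[
LF\ge\big(d-2\rho(1+(n-1)\beta_+)\big)\sum_i\phi'(\lambda_i)-CN\ge\frac d2\sum_i(\lambda_i+\theta)^{-\rho}-CN .
\]
We conclude as in Lemma \ref{gap}.
\end{proof}

We next pass from one direction to all directions at once. In case (D), assume for this step that $\sigma_2>0$. Let $\ell(f)$ be the smaller of the least eigenvalues of $H^1$ and $H^2$, and put
\[
g(f)=\min_{|w|=1}\ \min_{i<n}\big(\lambda_{i+1}(f,w)-\lambda_i(f,w)\big).
\]
Define
\[
\cE^\circ=\{f\in\cE:\ \ell>0,\ g>0\},\qquad K_\delta=\{f\in\cE:\ N\le1/\delta,\ \ell\ge\delta,\ g\ge\delta\}.
\]
Simple real roots persist under small real perturbations, and the unit circle is compact. So $\cE^\circ$ is open in $\cP$, and $K_\delta$ is a compact subset of it.

\begin{lemma}\label{occ}
As $\delta\to0$, $\E\int_0^T\mathbf 1_{\{f_t\notin K_\delta\}}dt\to0$, uniformly over $\chi$ and over all $\chi$-processes started from $f_0$.
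\end{lemma}

\begin{proof}
For $|w|=1$ we have $h_i\ge\ell$. Integrating Lemma \ref{gap} over the unit circle gives
\[
\E\int_0^T\ell(f_t)J(f_t)\,dt\le C,\qquad J(f)=\int_{|w|=1}\sum_{i<j}|\lambda_i(f,w)-\lambda_j(f,w)|^{-1-\rho}\,dw .
\]
Let $r\ge1\ge\delta$, and suppose that $N(f)\le r$ and $g(f)<\delta$. By \eqref{lip}, some gap is at most $3\delta$ on an arc of length $\delta/\sqrt r$. Thus $J(f)\ge3^{-1-\rho}\delta^{-\rho}/\sqrt r$.

For $\delta\le\theta\wedge r^{-1}$, the complement of $K_\delta$ in $\cE$ is covered by
\[
\{N>r\},\qquad\{\ell<\theta\},\qquad\{N\le r,\ \ell\ge\theta,\ g<\delta\}.
\]
The expected time spent in the first set is at most $C/r$, by \eqref{mom}. For the second set it is at most $C\theta^\rho$: use Lemma \ref{edge} in case (W), and the fact that $\ell$ is a positive constant in case (D). For the third set it is at most $C\sqrt r\,\delta^\rho/\theta$. Let $\delta\to0$, and then $\theta\to0$ and $r\to\infty$.
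\end{proof}

Finally, we recover the singular equations from the polynomial one.

\begin{lemma}\label{sde}
Let $(f_t)$ be a $\chi$-process for $\chi\equiv1$.
\begin{enumerate}
\item[(i)] In case (W), for $w\in\{e_1,e_2,e_1+e_2\}$, the process $\lambda(f_t,w)$ solves \eqref{eds} with $\alpha=\alpha_1w_1+\alpha_2w_2$.
\item[(ii)] In case (D), with $\sigma_2\ge0$, the process $\lambda(f_t,w)$ solves \eqref{dyson} with $s=s_w$ whenever $s_w>0$.
\end{enumerate}
The Brownian motions attached to an orthogonal pair have zero covariation.
\end{lemma}

\begin{proof}
In (i) we have $H=M$, so $h_i=\lambda_i$. These numbers are positive at almost every time, by Lemma \ref{edge} and $A^1+A^2\ge A^1$. In (ii) we have $h_i=s_w^2/4>0$. In both cases, Lemma \ref{gap} shows that the roots are distinct at almost every time, and that
\[
S=\sum_{i<j}\frac{h_i+h_j}{|\lambda_i-\lambda_j|}
\]
is locally integrable in time, almost surely.

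Fix $k$. Let $F_\theta$ be the convolution of the $k$-th order statistic on $\R^n$ with a smooth radial probability density supported in the ball of radius $\theta$, obtained by rescaling a fixed density. It is smooth and symmetric, and it converges uniformly to the order statistic. Also $|\nabla F_\theta|\le1$ and $|\nabla^2F_\theta|\le C/\theta$.

If $\lambda_i$ is at distance more than $2\theta$ from the other coordinates, then $F_\theta$ is locally affine in $\lambda_i$. It follows that $\sum_ih_i|\partial_i^2F_\theta|\le CS$, and so
\[
|LF_\theta|\le C(S+N)\qquad\text{uniformly in }\theta .
\]
Near a point with distinct coordinates, $F_\theta$ equals the order statistic for small $\theta$. By dominated convergence, $\int_0^tLF_\theta\,dr$ therefore converges to
\[
\int_0^t\Big(a-2\gamma\lambda_k+\beta\sum_{j\ne k}\frac{h_k+h_j}{\lambda_k-\lambda_j}\Big)dr .
\]

The bracket of the difference of the martingale parts for $\theta$ and $\theta'$ has density $4\sum_ih_i(\partial_iF_\theta-\partial_iF_{\theta'})^2$. Its integral tends to zero, again by dominated convergence. So the martingale parts converge, locally uniformly in probability, to a continuous local martingale $V^k$. The same argument gives $d\langle V^k,V^l\rangle=4h_k\mathbf 1_{\{k=l\}}dt$.

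By L\'evy's theorem, the processes $B^k=\int dV^k/(2\sqrt{h_k})$ form a Brownian motion, and the stated equations follow. The last assertion follows from \eqref{br2}, since the approximating martingales are stochastic integrals against $m(\cdot,w)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{linear}}

Put $f_0=\Phi(A^1_0,A^2_0)$. In case (D), we assume $\sigma_2>0$ until Step 3.

\paragraph{Step 1: a $\chi$-process exists when $\chi$ has compact support in $\cE^\circ$.}
The field $D=\chi\,(b-b^\circ)$ is continuous and has compact support in the open set $\cE^\circ$. So $f+\varepsilon D(f)\in\cE$ for all $f\in\cE$, once $\varepsilon$ is small enough.

Define an $\cE$-valued process $f^\varepsilon$, started from $f_0$, as follows. On $[j\varepsilon,(j+1)\varepsilon)$ it is the process of Lemma \ref{ref}, started from the pair of matrices $\Psi(f^\varepsilon_{j\varepsilon})$ and driven by fresh Brownian increments. At time $(j+1)\varepsilon$ it jumps from its left limit $f$ to $f+\varepsilon D(f)$. The Helton--Vinnikov theorem is what allows the matrix process to restart after each jump.

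By Lemma \ref{ref},
\[
m^\varepsilon_t=f^\varepsilon_t-f_0-\int_0^tb^\circ(f^\varepsilon_r)\,dr-\varepsilon\sum_{0<j\varepsilon\le t}D(f^\varepsilon_{j\varepsilon-})
\]
is a continuous local martingale that satisfies \eqref{br1} and \eqref{br2}. Each jump changes $N$ by at most $C_\chi\varepsilon$. The proof of \eqref{mom} therefore bounds all moments of $\sup_{t\le T}N(f^\varepsilon_t)$, uniformly in $\varepsilon$.

The drift and all brackets are bounded by powers of $N$. The increment of the sum over $[r,t]$ is at most $C_\chi(t-r+\varepsilon)$. By Kolmogorov's criterion, the laws of $f^\varepsilon$ are tight in Skorokhod space and their limit points are carried by continuous paths. These paths stay in the closed set $\cE$.

Pass to an almost surely convergent representation of a subsequence. The Riemann sums converge to $\int_0^tD(f_r)dr$. Conditions \eqref{br1} and \eqref{br2} say that certain products of components of $m^\varepsilon$, minus integrals of continuous functions of $f^\varepsilon$, are martingales. By the moment bounds, these martingale identities and the one for $m^\varepsilon$ pass to the limit. The limit is thus a $\chi$-process in its natural filtration.

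\paragraph{Step 2: removal of the cutoff.}
Choose a continuous $\chi_\delta:\cP\to[0,1]$ with compact support in $\cE^\circ$ and equal to $1$ on $K_\delta$. Let $f^\delta$ be a $\chi_\delta$-process given by Step 1.

The bound \eqref{mom} does not depend on $\delta$. All brackets of $m$ are controlled by those in \eqref{br1}, because finitely many evaluations determine a form. So the laws of $f^\delta$ are tight. By the Cauchy--Schwarz inequality, \eqref{mom} and Lemma \ref{occ},
\[
\E\int_0^T|b_{\chi_\delta}-b|(f^\delta_t)\,dt\le C\Big(\E\int_0^T\mathbf 1_{\{f^\delta_t\notin K_\delta\}}dt\Big)^{1/2}\xrightarrow[\delta\to0]{}0 .
\]
The left side also tends to zero in every $L^q$ before taking the expectation, by interpolation with \eqref{mom}. Passing to the limit as in Step 1, every limit point is a $\chi$-process for $\chi\equiv1$.

\paragraph{Step 3: the case $\sigma_2=0$.}
In case (D), the constants in \eqref{mom} stay bounded as $\sigma_2\downarrow0$, and $b$ and $\Gamma$ are continuous in $\sigma_2$. A further weak limit gives a process satisfying \eqref{br1} and \eqref{br2} with $\chi\equiv1$ and $\sigma_2=0$. In \eqref{br2}, an orthogonal pair now has $w_1=0$ or $w_1'=0$, and the condition follows from \eqref{br1}. In the direction $e_2$, both the drift and the bracket vanish. So $f_t(\cdot,e_2)$ is constant in time.

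\paragraph{Step 4: conclusion.}
Let $(f_t)$ be the process just constructed. Put $(A^1_t,A^2_t)=\Psi(f_t)$ for $t>0$, and keep the given pair at $t=0$. This is a matrix pencil process. Its matrices are nonnegative definite in case (W).

When $\sigma_2=0$, we select instead the lexicographically smallest $A^1_t$ with $\Phi(A^1_t,A^2_0)=f_t$. Such a matrix exists, by orthogonal conjugation of any representation of $f_t$. This gives Theorem \ref{linear}(iii).

Lemma \ref{sde} provides all the stochastic equations in the two theorems. For an orthogonal pair, the two driving Brownian motions have zero covariation. They therefore form a $2n$-dimensional Brownian motion and are independent. By Theorem \ref{PU}, each of the two solutions is a measurable function of its own Brownian motion. So the solutions are independent. \qed

\begin{remark}
The proof does not assume that \eqref{eds} has a global solution. It recovers this fact, due to \cite{Mal}, for $\alpha>(n-1)\beta$.
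\end{remark}

\section{Proof of the other results}

\begin{proof}[Proof of Corollary \ref{horn}]
Choose matrices $A^1_0,A^2_0$ that realize $(x,y,z)$, and apply Theorem \ref{main}. The law of each of the three solutions is unique by Theorem \ref{PU}. The displayed inequalities are Weyl's inequalities and Minkowski's determinant inequality for $A^1_t$ and $A^2_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{static}]
Apply Theorem \ref{linear} with $\sigma_1=1$, $\sigma_2=0$, $A^1_0=0$ and $A^2_0=A$. Take $G=A^1_1$ and $w=(1,r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Suppose that such a process exists, and let $\mu^1\le\mu^2$ be the roots in the direction $w$. The quantity $(\mu^2-\mu^1)^2/2$ is half the discriminant of $f_t(\cdot,w)$. It is therefore a nonnegative quadratic form $K_t(w,w)$ on $\R^3$, which we identify with a $3\times3$ matrix.

Put $\nu=1+\beta\in(1,2)$. By \eqref{dyson}, $K(w,w)$ has drift $\nu|w|^2$ and bracket density $4|w|^2K(w,w)$. It is a multiple of a squared Bessel process, so $\sup_{t\le T}|K_t|$ has moments of all orders. Consider
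\[
R_t(w,w')=\langle K(w,w),K(w',w')\rangle_t-4\,(w\cdot w')\int_0^tK_r(w,w')\,dr .
\]
This polynomial is symmetric in $(w,w')$ and quadratic in each variable. By (ii), it vanishes when $w\cdot w'=0$. Hence it equals $(w\cdot w')E_t(w,w')$ for a symmetric bilinear form $E_t$. It also vanishes when $w=w'$, which forces $E_t=0$.

So $K$ has drift $\nu I$ and satisfies \eqref{cov} with $M=H=K$. Let
\[
p=\det(xI-K)=x^3-c_1x^2+c_2x-c_3 .
\]
By \eqref{itodet}, with $\eta=xp'-3p$, the drift of $p$ is $-xp''-(\nu-2)p'$. The drifts of $c_1,c_2,c_3$ are therefore $3\nu$, $2(\nu-1)c_1$ and $(\nu-2)c_2$. Since $K_0=0$,
\[
\E\det K_t=\nu(\nu-1)(\nu-2)\,t^3<0\qquad(t>0).
\]
This contradicts the nonnegativity of $K_t$.
\end{proof}

\section{Appendix}

The first result was conjectured by Lax. It was proved by Helton and Vinnikov \cite{HV}, and put in this form by Lewis, Parrilo and Ramana \cite{LPR}.

\begin{theorem}\label{HV}
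Let $f(x,w_1,w_2)$ be a real form of degree $n$ with $f(1,0,0)=1$. Suppose that $f(\cdot,w)$ has only real roots for every $w\in\R^2$. Then $f=\det(xI-w_1A^1-w_2A^2)$ for some real symmetric $n\times n$ matrices $A^1,A^2$.
\end{theorem}

The second is due to Glaeser \cite{Gla}.

\begin{theorem}\label{Gl}
Every $C^\infty$ symmetric function on $\R^n$ is the composition of a $C^\infty$ function on $\R^n$ with the elementary symmetric polynomials.
\end{theorem}

The third combines the Yamada--Watanabe theorem with pathwise uniqueness. For \eqref{eds}, see \cite[Theorem 5.3]{GMa} and \cite[Lemma 3.1]{JK}. For \eqref{dyson}, see \cite{CL}.

\begin{theorem}\label{PU}
For every $\beta>0$, solutions of \eqref{eds} and of \eqref{dyson} are pathwise unique. A solution with a deterministic initial condition is therefore unique in law, and is a measurable function of its driving Brownian motion.
\end{theorem}

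\end{document}
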